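# Sobolev metrics on shape space in curved ambient manifolds: a counterexample to Mumford's completeness conjecture

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $M$ be a closed manifold and $(N,\bar g)$ a Riemannian manifold. The Sobolev metrics of order $p$ on the space of immersions of $M$ in $N$ have the form
$$G_f(h,h)=\sum_{j=0}^p a_j\int_M|\nabla^jh|^2\operatorname{vol}(f^*\bar g).$$
Mumford conjectured that they are geodesically complete when $p$ is large. We show that this is false if the ambient space is allowed to be curved. Let $M$ be a torus of dimension $m\ge7$. Every manifold $N$ of dimension at least $6m$ carries a metric $\bar g$ such that, for every order $p$, some smooth geodesic of embedded tori collapses in finite time. On $\mathbb R^n$, $n\ge7m$, one can take for $\bar g$ an arbitrarily small compactly supported perturbation of the Euclidean metric. Mean curvature weights of low degree do not prevent the collapse. For an arbitrary closed manifold $M$ we obtain degenerating paths of finite length for all orders up to $m-7$. Among products of closed curves, dimension seven is optimal.

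## 1. Introduction

A Riemannian metric on a space of shapes is used to deform one shape into another, to average shapes, and to encode a shape by the initial velocity of a geodesic. All of this is in danger if a geodesic can leave the space in finite time. For diffeomorphism groups and for closed curves the remedy is known: one raises the order of the metric. This paper shows that for shapes of higher dimension the remedy can fail at every order.

### 1.1. The spaces and metrics in this work

Let $\operatorname{Imm}(M,N)$ be the space of smooth immersions of a closed $m$-dimensional manifold $M$ in $(N,\bar g)$. Shape space is the quotient $B_i=\operatorname{Imm}(M,N)/\operatorname{Diff}(M)$. An immersion $f$ induces the metric $g=f^*\bar g$, the covariant derivative $\nabla$ on tensor fields with values in $f^*TN$, the Laplacian $\Delta=\nabla^*\nabla$, and the mean curvature vector $H$. We consider the reparametrization invariant metrics
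$$G_f(h,h)=\sum_{i,j\ge0}a_{ij}\int_M|H|^{2i}|\nabla^jh|^2\operatorname{vol}(g)+\sum_{j\ge1}b_j\int_M\bar g(\Delta^jh,h)\operatorname{vol}(g).\tag{1}$$
The sums are finite, the coefficients are non-negative constants, and $a_{00}>0$. The *order* of $G$ is the largest $j$ that occurs. We call $G$ *unweighted* if $a_{ij}=0$ for all $i>0$.

A *geodesic* is a smooth path that is critical for the energy $\int G_f(f_t,f_t)\,dt$ under compactly supported variations. It is *horizontal* if $f_t$ is $G$-orthogonal to the $\operatorname{Diff}(M)$-orbits. Horizontal geodesics represent the geodesics of shape space.

### 1.2. Where the problem comes from

Bauer, Harms and Michor [1] introduced Sobolev metrics on $\operatorname{Imm}(M,N)$ for arbitrary dimension and curved $N$, and proved local well-posedness of the geodesic equation. As reported in [4], Mumford conjectured around 2013 that Sobolev metrics of sufficiently high order on spaces of immersions are geodesically complete. The model is the diffeomorphism group, where any order above $m/2+1$ suffices [7].

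The conjecture was proved for closed plane curves by Bruveris, Michor and Mumford [6]. It was extended to curves in $\mathbb R^n$ in [5], to fractional orders in [2], and to closed curves in Riemannian manifolds in [3]. Bauer, Maor and Wirth [4] constructed complete metrics on closed surfaces in $\mathbb R^n$ by adding mean curvature weights. They conjectured that suitable weights exist in every dimension and for every ambient space of bounded geometry. They left open which weights are needed, and whether any are needed at all.

The published examples of incompleteness that I know of either have order below $m/2+1$ [1, 2] or use a boundary, as for open curves [3, 8].

### 1.3. Flat versus curved ambient space

Our construction has parallels with two observations from [1]. In [1, 9.4] a shape is first made small and then translated over a long distance. This is almost free, because a constant vector field has no derivatives and the volume is small. In [1, 9.5] symmetry is used to cut out a finite-dimensional totally geodesic subspace, the concentric spheres.

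A translation of flat space does not change the size of a shape. In a curved space, holonomy usually prevents a loop of length $\ell$ from carrying parallel vector fields. It does carry *slow* fields, whose $j$-th derivatives have size $\ell^j$. We shall find an ambient metric in which moving the loop a unit distance along a slow field shortens it by a fraction of order $\ell^3$. Halving its length then takes a journey of length about $\ell^{-3}$. For a product of $m$ such loops the cost of the journey is about $\ell^{m/2}\ell^{-3}$, whatever the order of the metric. These costs are summable over dyadic scales when $m>6$.

### 1.4. Contributions of this work

- **Mumford's conjecture fails for curved ambient spaces.** For $M=\mathbb T^m$ with $m\ge7$ there is a closed manifold $N$ on which every unweighted metric, of any order, has a horizontal geodesic that collapses in finite time (Theorem 5.5).
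- The ambient metric can be obtained from any given metric in dimension at least $6m$ by a change inside one ball. It can also be an arbitrarily $C^\infty$-small compactly supported perturbation of Euclidean space.
- **Weights are necessary, and their degree must grow with the dimension.** The collapse persists unless (1) contains a term with $2(i-j)\ge m-6$. For example, the weight $|H|^4$ on first and second derivatives, which [4] uses for surfaces, is insufficient for $m\ge9$.
- **The threshold $m/2+1$ fails for every $M$ of large dimension.** For any closed $M$ and a suitable closed $N$, every unweighted metric of order $1\le p\le m-7$ has a degenerating path of finite length (Theorem 6.1). This range contains orders above $m/2+1$ when $m\ge17$.
- For unweighted metrics of order at least $m/2+1$, a product of closed curves cannot collapse if $m\le6$ or if the ambient factors are flat (Theorem 7.2).

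These results do not decide the conjecture for exactly Euclidean $N$. They show that a positive answer there could not be stable under perturbation of $\bar g$. They are compatible with the weighted conjecture of [4].

## 2. Content of this work

Section 3 computes covariant derivatives along orbits of an isometric circle action. Section 4 constructs the ambient metric and a slow vector field that shrinks the orbits. Section 5 restricts the Sobolev metric to a finite-dimensional space of equivariant tori and proves the main theorem. Section 6 inserts the shrinking tori into an arbitrary manifold $M$. Section 7 treats products of curves in low dimension.

## 3. Differential geometry of orbits and notation

### 3.1. Conventions

We write $\mathbb T=\mathbb R/2\pi\mathbb Z$. The notation $a\lesssim b$ means $a\le cb$, and $a\asymp b$ means $a\lesssim b\lesssim a$. Constants may depend on the ambient metric and on the coefficients in (1), but not on the point or the time under consideration.

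### 3.2. Derivatives along an orbit

Let $\mathbb T$ act on a Riemannian manifold $(N_1,\bar g)$ by isometries $R_\tau$, with Killing field $\xi$. Put
$$\sigma=|\xi|,\qquad Av=\nabla_v\xi .$$
The endomorphism $A$ is skew-symmetric, and $2\bar g(Av,v')=d\xi^\flat(v,v')$. A vector $v\in T_qN_1$ defines the field $\tilde v(\tau)=TR_\tau.v$ along the orbit of $q$.

**Lemma.** $\nabla_{\partial_\tau}\tilde v=\widetilde{Av}$.

*Proof.* Take a curve $q(r)$ with $q'(0)=v$, and put $F(\tau,r)=R_\tau q(r)$. Since $\nabla$ is torsion-free, $\nabla_{\partial_\tau}F_r=\nabla_{\partial_r}F_\tau=\nabla_{F_r}\xi$. At $r=0$ this is $A\tilde v$. It equals $\widetilde{Av}$ because $A$ is invariant under the action. ∎

### 3.3. Products of orbits

Suppose that $\sigma(q)>0$. Consider the immersion $f:\mathbb T^m\to N_1^m$ and the field $h$ along it given by
$$f(\tau)=(R_{\tau_1}q,\dots,R_{\tau_m}q),\qquad h(\tau)=(\tilde v(\tau_1),\dots,\tilde v(\tau_m)).$$

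**Lemma.** *One has $g=\sigma^2\sum d\tau_i^2$ and $|H|\le\sqrt m\,|A|/\sigma$. If $-A^2v=\lambda^2v$, then*
$$|\nabla^jh|^2=m(\lambda/\sigma)^{2j}|v|^2,\qquad \Delta h=(\lambda/\sigma)^2h .$$

*Proof.* The frame $e_i=\sigma^{-1}\partial_{\tau_i}$ is orthonormal and parallel. By 3.2, $\nabla_{e_i}$ acts as $A/\sigma$ on the $i$-th component of $h$, and it annihilates the other components. Moreover $|A^jv|^2=\bar g((-A^2)^jv,v)=\lambda^{2j}|v|^2$. Finally, the $i$-th component of $H=\sum\nabla_{e_i}(Tf.e_i)$ is $\sigma^{-2}A\xi$. ∎

## 4. The ambient space

### 4.1. The model metric

Let $Z$ be either the unit circle, with angle $s$, or the Euclidean plane, with polar coordinates $(\rho,s)$. Put $\vartheta=ds$ in the first case and $\vartheta=\rho\,ds$ in the second. In both cases $\Lambda\subset Z$ denotes the unit circle. Let
$$N_1=\{(w,\zeta,z)\in\mathbb R\times Z\times\mathbb C^2:\ |w|<1,\ |z|<1\}.$$
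We write $z=x+iy$ with $x,y\in\mathbb R^2$, and identify $\Lambda$ with $\{0\}\times\Lambda\times\{0\}$. The group $O(2)$ acts on $N_1$ by
$$R_\tau(w,\zeta,z)=(w,\zeta,e^{i\tau}z_1,e^{2i\tau}z_2),\qquad J(w,\zeta,z)=(-w,\zeta,\bar z).$$
The one-forms
$$\alpha=\operatorname{Im}(\bar z_1\,dz_1+2\bar z_2\,dz_2),\qquad \beta=\operatorname{Im}(18z_1\bar z_2\,dz_1+\bar z_1^2\,dz_2)$$
are invariant under $R_\tau$ and change sign under $J$. Their values on $\xi$ are
$$Q:=\alpha(\xi)=|z_1|^2+4|z_2|^2,\qquad C:=\beta(\xi)=20\operatorname{Re}(z_1^2\bar z_2).$$

For $\delta>0$ define
$$\eta^1=dw+\delta\beta,\qquad \eta^2=\vartheta+\delta w\alpha,\qquad \bar g_\delta=(\eta^1)^2+(\eta^2)^2+|dz|^2 .$$
If $Z$ is the plane, we add $d\rho^2$ and use the formula only where $\rho>0$. Then $\bar g_\delta$ is an $O(2)$-invariant Riemannian metric, and $\eta^1,\eta^2,dx_j,dy_j$ (together with $d\rho$) form an orthonormal coframe. For $\delta=0$ the formula gives the flat product metric.

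### 4.2. The derivative of the Killing field

We work along the submanifold
$$\Sigma=\{w=0,\ \zeta\in\Lambda,\ y=0\}.$$
At its points $\beta=B\cdot dy$, where $B=(18x_1x_2,\,x_1^2)$. Hence $\partial_s,\partial_{x_1},\partial_{x_2}$ is an orthonormal frame of $T\Sigma$. Put $W=\operatorname{diag}(1,2)$, and let $C'=(40x_1x_2,\,20x_1^2)$ be the gradient of $C$ with respect to $x$.

**Lemma.** *Along $\Sigma$ one has $\xi\perp T\Sigma$ and $\sigma^2=Q+\delta^2C^2$. The map $A^2$ preserves $T\Sigma$. For $v=a\partial_s+u\cdot\partial_x$,*
$$2(Av)^\flat=\delta\,(C'\cdot u-aQ)\,\eta^1+\big(2Wu+\delta^2aQB+Eu\big)\cdot dy,\tag{2}$$
*where $E=E(x)$ is a smooth matrix with $E=O(|x|^4)$.*

*Proof.* The form $\alpha$ is the Euclidean dual of $\xi$. Therefore
$$\xi^\flat=\alpha+\delta C\eta^1+\delta wQ\eta^2 .$$
This gives the first two claims. At $w=0$, using $dw=\eta^1-\delta\beta$,
$$d\xi^\flat=d\alpha+\delta\,dC\wedge\eta^1+\delta^2C\,d\beta+\delta Q\,(\eta^1-\delta\beta)\wedge\eta^2 .$$
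Here $d\alpha=2dx_1\wedge dy_1+4dx_2\wedge dy_2$. At points of $\Sigma$ one has $dC=C'\cdot dx$ and $\eta^2=ds$. The form $d\beta$ changes sign under complex conjugation. So at $y=0$ it is a combination of the forms $dx_i\wedge dy_j$, with coefficients linear in $x$. Inserting $v$ yields (2), where $E$ comes from $\delta^2C\,d\beta$.

Every term of $d\xi^\flat$ is the product of one of $ds,dx_1,dx_2$ with one of $\eta^1,dy_1,dy_2$. Thus $A$ maps $T\Sigma$ to its orthogonal complement, and it maps the complement to $T\Sigma$. ∎

### 4.3. The slow vector field

**Lemma.** *Near $x=0$ there is a smooth vector field $V=\partial_s+u(x)\cdot\partial_x$ on $\Sigma$ such that*
$$-A^2V=\lambda^2V,\qquad \lambda=O(|x|^2),\qquad u(x)=\delta^2Q\,(x_1x_2,\ x_1^2)+O(|x|^8).$$

*Proof.* The matrix of $-4A^2$ on $T\Sigma$ is the matrix of the quadratic form $|2Av|^2$. By (2) it does not depend on $s$, and in the variables $(a,u)$ it has the form
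$$\begin{pmatrix}O(|x|^4)&-n^{T}\\ -n&4W^2+O(|x|^4)\end{pmatrix},\qquad n=\delta^2Q\,(C'-2WB)+O(|x|^8).$$
At $x=0$ its eigenvalues are $0,4,16$. So for small $x$ the lowest eigenvalue $4\lambda^2$ is simple, and it has a smooth eigenvector $(1,u)$. This eigenvalue is non-negative and at most the upper left entry, so $\lambda^2=O(|x|^4)$.

The second row of the eigenvalue equation reads $(4W^2+O(|x|^4))u=n$. Since
$$C'-2WB=(40x_1x_2,\,20x_1^2)-(36x_1x_2,\,4x_1^2)=(4x_1x_2,\,16x_1^2)$$
and $4W^2=\operatorname{diag}(4,16)$, the formula for $u$ follows. ∎

### 4.4. A shrinking trajectory

**Lemma.** *The field $-V$ has an integral curve $q:[1,\infty)\to\Sigma$ along which $x_1>0$ and*
$$|x|\asymp\sigma\asymp t^{-1/3}.$$

*Proof.* We use the shooting argument of Ważewski [11]. Put $\kappa=x_1/x_2$, and consider the sector
$$K=\{0<x_2\le r,\ \tfrac12\le\kappa\le2\}.$$
In $K$ the equation $\dot x=-u(x)$ gives
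$$\dot x_2=-\delta^2Qx_1^2+O(x_2^8),\qquad \dot\kappa=\delta^2Qx_2\,\kappa(\kappa^2-1)+O(x_2^7).$$
Fix $r$ small. Then $-\dot x_2\asymp x_2^4$ in $K$. Moreover $\dot\kappa>0$ on the side $\kappa=2$, and $\dot\kappa<0$ on the side $\kappa=\frac12$. So a trajectory can leave $K$ only through one of these two sides, and it crosses that side transversally.

Start trajectories at time $1$ on the segment $K\cap\{x_2=r\}$. The initial points that lead to an exit through either side form two disjoint relatively open sets. Each contains an endpoint of the segment. By connectedness some initial point lies in neither set, and its trajectory stays in $K$ forever. Along it $\frac d{dt}x_2^{-3}\asymp1$, so $x_2\asymp t^{-1/3}$. Finally $\sigma\asymp|x|$ by 4.2. ∎

### 4.5. Admissible ambient spaces

Let $U=N_1^m\times\mathbb B^d$, where $\mathbb B^d$ is the open unit ball and $d\ge0$. The compact group
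$$\Gamma=(O(2)^m\rtimes S_m)\times\{\pm1\}$$
acts on $U$. The symmetric group permutes the factors $N_1$, and $\pm1$ acts on the ball.

We call $(N,\bar g)$ *$m$-admissible* if it contains an open set, identified with $U$, on which $\bar g$ has the following properties:

- it is $\Gamma$-invariant;
- it is uniformly equivalent to the flat product metric;
- near $\Lambda^m\times\{0\}$ it is the product of $m$ copies of $\bar g_\delta$ and the Euclidean metric, for some $\delta>0$.

**Lemma.**

1. *Let $N$ be any Riemannian manifold of dimension $n\ge6m$. Its metric can be made $m$-admissible by a change on a compact subset of any given coordinate ball.*
2. *For $n\ge7m$ there are $m$-admissible metrics on $\mathbb R^n$ that are Euclidean outside a fixed compact set and arbitrarily $C^\infty$-close to the Euclidean metric.*

*Proof.* (1) Let $Z$ be the circle and $d=n-6m$. The formula for $\bar g_\delta$ makes sense for all $w$ and $z$. So the product metric is defined on $\mathbb T^m\times\mathbb R^{n-m}$, in which $U$ is relatively compact. The torus $\mathbb T^m$ embeds as a hypersurface of $\mathbb R^{m+1}$. Hence $\mathbb T^m\times\mathbb R^{n-m}$ is diffeomorphic to an open subset of the given ball. Interpolate between the product metric and the given metric with a compactly supported cutoff function that equals $1$ on $U$.

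(2) Let $Z$ be the plane and $d=n-7m$. Then $U\subset\mathbb R^n$, and $\Gamma$ acts by orthogonal maps. Choose a $\Gamma$-invariant cutoff function $\chi$ that equals $1$ near $\Lambda^m\times\{0\}$ and has compact support in the part of $U$ where all the $\rho$ are positive. Take $\chi$ times the product metric plus $1-\chi$ times the Euclidean metric. This tends to the Euclidean metric in $C^\infty$ as $\delta\to0$. ∎

The first construction preserves compactness and bounded geometry. If it is applied with $m=1$ to a closed six-manifold, then the $m$-th power of the result is $m$-admissible.

## 5. Equivariant tori

In this section $M=\mathbb T^m$, the space $(N,\bar g)$ is $m$-admissible, and $G$ has the form (1).

### 5.1. The space of equivariant immersions

The group $\Gamma$ acts on $M$ by rotating, reflecting and permuting the factors, with $\pm1$ acting trivially. It acts on the open set $\operatorname{Imm}(M,U)$ by $f\mapsto\gamma\circ f\circ\gamma^{-1}$, and this action preserves $G$.

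The action on $M$ is transitive. So an equivariant map is determined by its value at $0$, and that value can be any point fixed by the stabilizer of $0$. Hence the equivariant immersions are exactly
$$f_q(\tau)=(R_{\tau_1}q,\dots,R_{\tau_m}q,0),\qquad q=(0,\zeta,x)\in X:=Z\times\{x\in\mathbb R^2:0<|x|<1\}.$$
For the same reason, the $\Gamma$-invariant vector fields along $f_q$ are exactly the tangent vectors to $X$. The immersion $f_q$ is an embedding if $x_1\neq0$.

We give $X$ the restriction of $G$. Since $\bar g$ is uniformly equivalent to the flat metric, $\operatorname{Vol}(f_q)\asymp|x|^m$. The term with coefficient $a_{00}$ therefore gives
$$G_q(\dot q,\dot q)\gtrsim|x|^m\big(|\dot\zeta|^2+|\dot x|^2\big).\tag{3}$$

### 5.2. Geodesics of equivariant immersions

The following is an instance of Palais' principle of symmetric criticality [10].

**Lemma.** *Every geodesic of $X$ is a horizontal geodesic of $\operatorname{Imm}(M,N)$.*

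*Proof.* Let $f$ be the corresponding path of immersions. The energy is the integral of a smooth function of a finite jet of $f$. So its first variation in a direction $k$, compactly supported in time, is
$$\iint\bar g(\mathcal E,k)\operatorname{vol}(g)\,dt$$
for a unique smooth field $\mathcal E$ along $f$.

The group $\Gamma$ preserves the energy and fixes the path. Thus $\mathcal E(t)$ is invariant, which means that it is tangent to $X$. The first variation therefore vanishes for $k=\varphi(t)\mathcal E$, where $\varphi\geq0$ is any cutoff function. Hence $\mathcal E=0$.

The linear functional $Y\mapsto G_f(f_t,Tf.Y)$ on vector fields of $M$ is continuous and $\Gamma$-invariant. The average of any vector field on $\mathbb T^m$ over $O(2)^m$ is zero. So the functional vanishes, and $f$ is horizontal. ∎

### 5.3. A path of finite length

**Assumption.** *From now on,*
$$2(i-j)<m-6\qquad\text{whenever }a_{ij}\ne0.\tag{4}$$

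For an unweighted metric this says just that $m\ge7$.

**Lemma.** *The trajectory $q$ of 4.4 has finite length in $(X,G)$.*

*Proof.* For large $t$ the torus $f_{q(t)}(M)$ lies in the region where $\bar g$ is the product metric. Apply 3.3 with $v=\dot q=-V$. By 4.3 and 4.4,
$$|v|\lesssim1,\qquad \lambda/\sigma\lesssim|x|,\qquad |H|\lesssim|x|^{-1}.$$
It follows that
$$G_q(\dot q,\dot q)\lesssim\sum a_{ij}|x|^{m-2i+2j}+\sum b_j|x|^{m+2j}.$$
By (4) all exponents that occur are integers greater than $6$. So the speed is $\lesssim|x|^{7/2}\asymp t^{-7/6}$, which is integrable at infinity. ∎

### 5.4. From paths to geodesics

Call a curve on a half-open interval *divergent* if it eventually leaves every compact set. The next lemma is a form of the Hopf–Rinow theorem. That theorem is used in the same way for shrinking circles in [2].

**Lemma.** *Suppose that a divergent curve of finite length starts at a point $q_0$ of a finite-dimensional Riemannian manifold. Then there is a shortest divergent curve starting at $q_0$, and it is a geodesic.*

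*Proof.* Let $T$ be the supremum of the radii $r$ such that $\exp_{q_0}$ is defined on the closed ball of radius $r$. For $r<T$, the proof of the Hopf–Rinow theorem [9, §10] shows that the image of this ball is the closed metric ball of radius $r$. That metric ball is therefore compact. So every divergent curve from $q_0$ has length at least $T$, and in particular $T<\infty$.

The domain of $\exp_{q_0}$ is open, so it cannot contain the closed ball of radius $T$. Choose a unit vector $v$ with $Tv$ outside the domain. The geodesic $\exp_{q_0}(tv)$, $0\le t<T$, has length $T$. It cannot be extended, so it is divergent. ∎

### 5.5. Geodesic incompleteness

**Theorem.** *Let $m\ge7$, and let $(N,\bar g)$ be $m$-admissible, for instance one of the spaces in Lemma 4.5. Let $G$ be an unweighted Sobolev metric of any order on $\operatorname{Imm}(\mathbb T^m,N)$, or more generally a metric (1) that satisfies (4). Then there is a smooth horizontal unit speed geodesic*
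$$f:[0,T)\to\operatorname{Imm}(\mathbb T^m,N),\qquad T<\infty,$$
*which consists of embeddings, and along which the diameter and the volume of the torus tend to zero as $t\to T$. In particular, the space of immersions and shape space are geodesically incomplete.*

*Proof.* By (3) the function $|x|^{1+m/2}$ is Lipschitz on $(X,G)$. Let $q_0=q(t_0)$ be a point on the trajectory of 4.4. By 5.3, the rest of the trajectory is a divergent curve of finite length $L$. Both $L$ and $|x(t_0)|$ tend to zero as $t_0\to\infty$. So we can fix $t_0$ such that every curve of length at most $L$ from $q_0$ stays in $\{|x|\le\frac12\}$.

Lemma 5.4 gives a shortest divergent geodesic from $q_0$, of length $T\le L$. By 5.2 it is a horizontal geodesic of immersions.

By the Lipschitz property, $|x|$ has a limit in $[0,\frac12]$ as $t\to T$. Suppose that this limit is positive. Then (3) and the completeness of $Z$ imply that $(\zeta,x)$ converges in $X$. This contradicts divergence. So $|x|\to0$, and the diameter and the volume tend to zero. Hence the geodesic has no continuation, either in $\operatorname{Imm}(M,N)$ or in $B_i$.

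It remains to see that $x_1$ does not vanish. The reparametrization $\tau\mapsto\tau+(\pi,\dots,\pi)$ induces the isometry $x_1\mapsto-x_1$ of $X$. Its fixed set $\{x_1=0\}$ is totally geodesic and does not contain $q_0$. If our geodesic met this set, it would do so transversally. Reflecting the remaining part would give a divergent curve of length $T$ with a corner. Rounding the corner would shorten it, which is impossible. ∎

The ambient metric does not depend on $G$. The same space $(N,\bar g)$ serves for all orders and all coefficients.

### 5.6. Metric incompleteness

**Corollary.** *Let $m$ and $N$ be as in Theorem 5.5, and let $G$ be unweighted of order at least one. Then $\operatorname{Imm}(\mathbb T^m,N)$ and $B_i$ contain Cauchy sequences for the geodesic distance that have no limit. The same holds for $\mathbb T^m\times M'$ in $N\times N'$, whenever the closed manifold $M'$ admits an immersion $f'$ in the Riemannian manifold $N'$.*

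*Proof.* In the $L^2$ norms of $g$, integration by parts gives
$$\|\nabla^jh\|^2\le\sqrt{\dim M}\,\|\nabla^{j-1}h\|\,\|\nabla^{j+1}h\|.$$
Together with the spectral theorem for $\Delta$, this yields $\|\nabla h\|^2\lesssim G_f(h,h)$. As in [1, 7.5],
$$|\partial_t\operatorname{Vol}(f)|\le\|\nabla f_t\|\sqrt{\dim M\cdot\operatorname{Vol}(f)}.$$
So the positive function $\sqrt{\operatorname{Vol}}$ is Lipschitz for the geodesic distance, on immersions and on shape space. It tends to zero along the path of 5.3, which has finite length. This proves the first claim.

For the second claim use the path $f_{q(t)}\times f'$. Its length is $\sqrt{\operatorname{Vol}(f')}$ times that of $f_{q(t)}$, and its volume also tends to zero. ∎

## 6. Manifolds of arbitrary type

Any closed manifold of dimension $m$ contains a tube $\mathbb T^{m-1}\times\mathbb R$. We now pull part of such a tube out into a long hairpin, whose cross-sections follow the trajectory of 4.4. Different cross-sections sit at different points of the trajectory. This produces an error, which restricts the order of the metric.

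### 6.1. Degenerating paths

**Theorem.** *Let $M$ be a closed manifold of dimension $m\ge8$. There is a closed Riemannian manifold $N$ with the following property. For every unweighted metric $G$ of order $1\le p\le m-7$, there are a smooth path $f:[T_0,\infty)\to\operatorname{Imm}(M,N)$ of finite length and a non-zero vector $Y\in TM$ such that $|Tf(T).Y|\to0$ as $T\to\infty$.*

No sequence $f(T_n)$ with $T_n\to\infty$ converges in $C^1$ to an immersion. So the geodesic distance cannot be a complete metric inducing the topology of a Sobolev manifold of $C^1$ immersions. Geodesic incompleteness is not claimed in this theorem. The proof occupies 6.2 and 6.3.

### 6.2. Construction of the path

Put $k=m-1$. Let $N_0$ be a closed $k$-admissible manifold from Lemma 4.5(1), so that $U$ lies in a coordinate ball. Let $N$ be the product of $N_0$ with a flat torus of dimension $2m+3$. We work in its covering space $N_0\times\mathbb R^2\times\mathbb R^{2m+1}$, with coordinates $(\mu,\nu)$ on $\mathbb R^2$.

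Fix a smooth unit speed plane curve $\gamma_0=(\mu_0,\nu_0):\mathbb R\to\mathbb R^2$. It consists of two horizontal rays in $\{\mu\le0\}$, joined by an arc in $\{0\le\mu\le1\}$. Choose a smooth function $\chi$ with $\chi=0$ on $(-\infty,-2]$ and $\chi=1$ on $[-1,\infty)$.

Let $T_0$ be large. Move the curve $\gamma_0+(T_0,0)$ by the flow of the time-dependent field $\chi(\mu-T)\partial_\mu$, for $T\ge T_0$. The resulting curve $\gamma_T$ is a reparametrization of $\gamma_0+(T,0)$. Points with $\mu\le T_0-2$ do not move.

With $q$ the trajectory of 4.4, define
$$\Theta(\mu)=\mu^{6/(p+5)},\qquad \Psi(\tau,\mu,\nu)=\big(f_{q(\Theta(\mu))}(\tau),\mu,\nu\big)\in N_0\times\mathbb R^2,\qquad\tau\in\mathbb T^k .$$
Let $I$ be the compact interval on which $\gamma_{T_0}$ satisfies $\mu\ge T_0-3$. Identify $\mathbb T^k\times\mathbb R$ with an open subset of $M$. On $\mathbb T^k\times I$ put
$$f(T)=\big(\Psi\circ(\mathrm{id}\times\gamma_T),\,0\big).$$

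We extend this map to $M$. Since $U$ lies in a ball, the first component of $f(T_0)$ extends to a smooth map $F:M\to N_0\times\mathbb R^2$. Choose an immersion $\iota:M\to\mathbb R^{2m}$, and a smooth function $\psi\ge0$ whose zero set is $\mathbb T^k\times I$. Then $(F,\psi,\psi\iota)$ is an immersion that extends $f(T_0)$. Use it for $f(T)$ outside $\mathbb T^k\times I$, for all $T$.

This defines a smooth path of immersions. At a point of the arc of the hairpin, $Y=\partial_{\tau_1}$ satisfies $|Tf(T).Y|=\sigma\to0$.

### 6.3. The length of the path

Fix $T$, and let $h$ be the velocity of the path. By invariance we may compute $G(h,h)$ in the parametrization $\theta\mapsto\gamma_0(\theta)+(T,0)$. The support of $h$ then lies over a compact $\theta$-interval that does not depend on $T$. Call a function or tensor field of $\theta$ *tame* if it and each of its covariant derivatives are bounded on this interval, uniformly in $T$.

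Put
$$\varepsilon=\Theta'(T),\qquad \sigma_T=\sigma(q(\Theta(T))),\qquad t(\theta)=\Theta(T+\mu_0(\theta)).$$
By 4.4,
$$\sigma_T\asymp T^{-2/(p+5)},\qquad \varepsilon\asymp\sigma_T^{(p-1)/2}\lesssim1 .\tag{5}$$
The derivative $dt/d\theta$ is $\varepsilon$ times a tame function.

The fields $V$ and $A$ are smooth up to $x=0$, so all their covariant derivatives along $q(t)$ are bounded. As functions of $\theta$ they are therefore tame, and their $\theta$-derivatives are $\varepsilon$ times tame fields.

For every multi-index $a\neq0$ one has $\partial_x^a\log\sigma=O(|x|^{-|a|})$, and for all $a$ one has $\partial_x^au=O(|x|^{4-|a|})$. Hence all $t$-derivatives of $\log\sigma$ of positive order are bounded. It follows that $\sigma/\sigma_T$ and its reciprocal are tame.

Since $\xi\perp T\Sigma$, the induced metric is
$$g=\phi^2d\theta^2+\sigma^2\sum_{i=1}^kd\tau_i^2,\qquad \phi^2=1+k\,(dt/d\theta)^2|V|^2 .$$
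The functions $\phi$ and $1/\phi$ are tame. Use the frame $e_0=\phi^{-1}\partial_\theta$, $e_i=\sigma^{-1}\partial_{\tau_i}$. Its only non-zero covariant derivatives are
$$\nabla_{e_i}e_0=(e_0\log\sigma)e_i,\qquad \nabla_{e_i}e_i=-(e_0\log\sigma)e_0\qquad(i\ge1).$$
Their coefficients are tame and independent of $\tau$. To bound $|\nabla^jh|$ for $j\le p$, it therefore suffices to bound all words of length at most $p$ in $\nabla_{e_0},\dots,\nabla_{e_k}$, applied to $h$.

The Euclidean component of $h$ is the tame field $\chi(\mu_0)\partial_\mu$, so it causes no difficulty. The component in the $l$-th factor $N_1$ is $\varepsilon\varphi\tilde V$, where $\varphi$ is a tame function. By 3.2, $\nabla_{e_l}$ acts on equivariant fields in this factor as $A/\sigma$. The operators $\nabla_{e_i}$ with $i\neq0,l$ act as zero.

Take a word with $r$ letters $\nabla_{e_l}$, and expand it by the Leibniz rule. There are two kinds of terms.

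- No $\theta$-derivative falls on $A$ or $V$. Such a term is $\lesssim\varepsilon\sigma_T^{-r}|A^rV|\lesssim\varepsilon\sigma_T^{r}\lesssim1$, by 4.3.
- Some $\theta$-derivative falls on $A$ or $V$. Then $r\le p-1$, and the term is $\lesssim\varepsilon^2\sigma_T^{-(p-1)}\lesssim1$, by (5).

Thus $|\nabla^jh|\lesssim1$ for $j\le p$. The terms $\int\bar g(\Delta^jh,h)\operatorname{vol}(g)$ are squared $L^2$ norms of contractions of $\nabla^jh$, so they are controlled as well. The support of $h$ has volume $\lesssim\sigma_T^k$. Therefore
$$\sqrt{G(h,h)}\lesssim\sigma_T^{k/2}\asymp T^{-(m-1)/(p+5)} .$$
This is integrable at infinity when $p\le m-7$, which proves Theorem 6.1. ∎

## 7. Products of closed curves

The tori of Section 5 are products of closed curves, and by 4.5 the ambient space can be a product of closed manifolds. We show that in this class the rate $\ell^3$ and the dimension seven cannot be improved. The use of the holonomy of short loops follows [3].

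### 7.1. Variation of the length of a short loop

**Lemma.** *Let $N'$ be a closed Riemannian manifold or a Euclidean space, and let $p\ge1$ be an integer. Let $c$ be an immersed closed curve in $N'$ of sufficiently small length $\ell$, and let $D$ be the covariant derivative with respect to arc length $s$. Then the variation $\dot\ell$ in a direction $h$ satisfies*
$$|\dot\ell|\lesssim\ell^{7/2}\|h\|_{L^2(ds)}+\ell^{p-1/2}\|D^ph\|_{L^2(ds)} .$$
*If $N'$ is flat, the first term can be omitted.*

*Proof.* One has $\dot\ell=\oint\bar g(Dh,c_s)\,ds$. Use normal coordinates centered at a point of $c$. Along $c$ the metric is the identity matrix up to $O(\ell^2)$, and the Christoffel symbols are $O(\ell)$. So the holonomy has eigenvalues $e^{i\varphi}$ with $\varphi=O(\ell^2)$.

After complexification, $D$ has an orthogonal basis of eigenfields $e^{i\omega s}P(s)$. Here $P$ is a parallel unit field that starts at an eigenvector of the holonomy, and $\omega\ell+\varphi\in2\pi\mathbb Z$. Exactly $\dim N'$ of these eigenfields have $\omega=O(\ell)$. We call them slow. All the others have $|\omega|\ge\pi/\ell$.

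Split $h=h_0+h_1$, where $h_0$ is the slow part. Then $\|Dh_1\|\le(\ell/\pi)^{p-1}\|D^ph\|$ and $\|c_s\|=\ell^{1/2}$. This gives the second term.

A slow eigenfield $e$ has coordinate derivative $O(\ell)$, so $e=e(0)+O(\ell^2)$. In coordinates $\oint c_s\,ds=0$. Therefore $\oint\bar g(e,c_s)\,ds=O(\ell^3)$, and the slow part of $c_s$ has $L^2$ norm $O(\ell^{5/2})$. Since $\|Dh_0\|\lesssim\ell\|h\|$, this gives the first term. In the flat case $\varphi=0$, so $Dh_0=0$. ∎

### 7.2. Absence of collapse

**Theorem.** *Let $N$ be a product of $m$ factors, each a closed Riemannian manifold or a Euclidean space. Let $G$ be unweighted of order $p\ge m/2+1$. Suppose that $m\le6$, or that all factors are flat. Then along every path of finite length that consists of product immersions $c_1\times\dots\times c_m$, the lengths $\ell_i$ of the curves $c_i$ stay bounded away from zero.*

*Proof.* Write the velocity as $h=(h_1,\dots,h_m)$, and put $\ell=\min_i\ell_i$. The induced metric is a flat product. So for each $i$,
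$$G(h,h)\gtrsim\Big(\prod_{l\ne i}\ell_l\Big)\big(\|h_i\|^2+\|D^ph_i\|^2\big)\ge\ell^{m-1}\big(\|h_i\|^2+\|D^ph_i\|^2\big).$$
The function $\ell$ is locally Lipschitz in time. At almost every time its derivative is that of a shortest factor. Whenever $\ell$ is small, Lemma 7.1 gives
$$\Big|\frac d{dt}\log\ell\Big|\lesssim\big(\ell^{(6-m)/2}+\ell^{p-1-m/2}\big)\sqrt{G(h,h)} .$$
The first summand is absent in the flat case. Under either hypothesis the bracket is bounded, so $\log\ell$ is bounded from below along the path. ∎
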